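\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak-Strong Uniqueness With and Without Vacuum]{Weak-Strong Uniqueness for Measure-Valued Solutions of Compressible Fluid Models With and Without Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded weak solution of the isentropic Euler equations with velocity in $L^1_tW^{1,\infty}_x$ is unique among admissible measure-valued solutions. Nothing is assumed about the vacuum set or about the regularity of the density. For admissible solutions with density bounded below, we show that a one-sided Lipschitz bound on the velocity alone suffices, also for the Savage-Hutter model. An example shows that the two results cannot be merged: with vacuum, uniqueness can fail for a one-sided Lipschitz velocity whose gradient is of order $1/t$.
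\end{abstract}

\maketitle

\section{Introduction}

Measure-valued solutions describe limits of approximate solutions that may oscillate or concentrate. They go back to DiPerna~\cite{DP85} and to DiPerna and Majda~\cite{DM}. They are easy to construct, and much of their use rests on \emph{weak-strong uniqueness}: if the energy does not exceed its initial value, they agree with a regular solution for as long as one exists. This is proved by the relative energy method of Dafermos~\cite{Daf} and DiPerna~\cite{DP79}, which Brenier, De Lellis and Sz\'ekelyhidi~\cite{BDS} extended to measure-valued solutions.

We consider on $[0,T]\times\T^n$, $n\ge1$, the system
\begin{equation}\label{system}
\begin{aligned}
\partial_th+\diverg(hu)&=0,\\
\partial_t(hu)+\diverg(hu\otimes u)+\nabla h^\gamma&\in h\,(G-dB(u)),
\end{aligned}
\end{equation}
where $\gamma>1$, $d\ge0$, $G$ is a given force and $B$ is the subdifferential of $u\mapsto|u|$. For $d=0$ these are the isentropic Euler equations. For $\gamma=2$ and $d>0$ they form the Savage-Hutter model. Gwiazda, \'Swierczewska-Gwiazda and Wiedemann~\cite{GSW} proved weak-strong uniqueness for both systems when the strong solution $(H,U)$ has $H$ Lipschitz, $U\in C^1$ and $H\ge c>0$. For the Euler equations, these assumptions have since been weakened in two directions.

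The first concerns regularity. Feireisl, Ghoshal and Jana~\cite{FGJ} treat bounded solutions with $H\ge c>0$ that satisfy the one-sided Lipschitz condition
\begin{equation}\label{osl}
\tfrac12(\nabla U+\nabla U^{\top})\ge-\ell(t)\,\Id\quad\text{in distributions},\qquad 0\le\ell\in L^1(0,T).
\end{equation}
They require in addition that $H$ and $U$ lie in a space-time Besov space $B^{\alpha}_{q,\infty}$ with $\alpha>1/2$ and $q\ge4\gamma/(\gamma-1)$. See~\cite{GJK} for general systems.

The second concerns vacuum. After the results~\cite{CC,W}, Ghoshal, Jana and Wiedemann~\cite{GJW} allowed vacuum under \eqref{osl} and Besov regularity. They assume that a negative power of the mollified density is integrable on its support, and that $U$ is a $C^1$ solution of $\partial_tU+U\cdot\nabla U=0$ outside the gas. The last condition prescribes free motion. It does not fit a \emph{physical vacuum}, where $H^{\gamma-1}$ vanishes like the distance to the boundary and the boundary accelerates. Solutions of that kind were constructed in~\cite{CS,JM,IT}. Their uniqueness has been studied by comparing two regular solutions~\cite{LXZ,IT,LL}. For instance, Ifrim and Tataru~\cite{IT} assume a nondegenerate boundary and a weighted $C^{1/2}$ bound on $\nabla H^{\gamma-1}$ for both.

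We remove all conditions on the vacuum.

\begin{theorem}\label{A}
Let $d=0$ and $G\in L^1(0,T;W^{1,\infty}(\T^n))$. Let $(H,U)$ be a bounded weak solution of \eqref{system} with $U\in L^1(0,T;W^{1,\infty}(\T^n))$. Then every admissible measure-valued solution with the same initial data coincides with $(H,U)$.
\end{theorem}

The vacuum set is arbitrary, and $U$ need not satisfy any equation there. It is even enough that the Lipschitz bound hold between points of $\{H(t)>0\}$, since $U(t)$ can then be extended. Thus the theorem covers physical vacuum, degenerate vacuum and any mixture of the two.

Away from vacuum, we show that Besov regularity is not needed.

\begin{theorem}\label{B}
Let $d\ge0$ and $G\in L^1(0,T;L^\infty(\T^n))$. Let $(H,U)$ be a bounded admissible weak solution of \eqref{system} that satisfies $H\ge c>0$ and \eqref{osl}. Then every admissible measure-valued solution with the same initial data coincides with $(H,U)$.
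\end{theorem}

This contains the uniqueness theorem of~\cite{GSW} for both systems, as the force is automatically bounded there. It also contains that of~\cite{FGJ}, whose solutions conserve energy by~\cite{FGSW}. Admissibility of $(H,U)$ serves to exclude expansion shocks, which \eqref{osl} allows.

It is natural to hope that \eqref{osl} suffices in the presence of vacuum as well. This is false.

\begin{theorem}\label{C}
Let $n=\gamma=2$, $d=0$, $G=0$. There is a bounded, energy-conserving weak solution $(H,U)$ on $[0,1]\times\T^2$ such that $H$ is Lipschitz, \eqref{osl} holds with constant $\ell$, and $\|\nabla U(t)\|_\infty\le C/t$. Yet some admissible measure-valued solution with the same initial data differs from it at almost every time.
\end{theorem}

So the exponent in Theorem~\ref{A} is sharp: $L^1$ in time cannot be replaced by weak $L^1$, even under \eqref{osl}.

The obstacle to Theorem~\ref{A} is that the competing solution may send mass into the vacuum. The usual relative energy charges only $h^\gamma$ for this, which is too little. We continue the enthalpy into the vacuum by \emph{negative} values, so that escaped mass is charged linearly. This requires precise information on the vacuum boundary, and we derive it from the Lipschitz bound on $U$ alone. The resulting estimates have the scaling of the norms in~\cite{IT}. An extension of the velocity into the vacuum was used in~\cite{LXZ}. For Theorem~\ref{B}, an interaction virial identity of the type known from dispersive equations~\cite{PV} transfers regularity from $U$ to $H$. A commutator argument as in~\cite{CET,FGJ} then applies.

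We work on the torus throughout, and we do not treat friction together with vacuum. We also do not know whether the second solution in Theorem~\ref{C} can be taken to be distributional.

\section{Notation}

Functions on $\T^n=\R^n/\mathbb Z^n$ are identified with periodic functions on $\R^n$. We write $\xi^{\otimes2}=\xi\otimes\xi$ and $\delta_zg=g(\cdot+z)-g$, and $\nabla^s$ for the symmetric gradient. We put
\[
p(h)=h^\gamma,\qquad P(h)=\frac{h^\gamma}{\gamma-1},\qquad P(h|H)=P(h)-P'(H)h+p(H)\ge0 .
\]
The last quantity vanishes only for $h=H$. The enthalpy of the solution $(H,U)$ is $W=P'(H)$. We denote by $\eta_r$ the centred Gaussian on $\R^n$ with covariance $r^2\Id$, and set $g_r=\eta_r*g$. We will use
\[
\partial_r\eta_r=r\Delta\eta_r,\qquad r|\nabla\eta_r|+r^2|\nabla^2\eta_r|\le C\eta_{2r}.
\]

\section{Measure-Valued Solutions and Relative Energy}

\subsection{Measure-valued solutions}
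In~\cite{GSW} a solution is a generalised Young measure, but the equations involve only a few of its moments. We work directly with these, as in~\cite{FGJ,BFH}.

A \textbf{measure-valued solution} with finite-energy data $(h_0,u_0)$ consists of the following objects:
\begin{itemize}
\item $h\ge0$ and $u$ such that $h|u|^2\in L^\infty_tL^1_x$, and $(h,hu)$ is weakly continuous in $L^\gamma\times L^{2\gamma/(\gamma+1)}$ with initial value $(h_0,h_0u_0)$;
\item a positive semidefinite matrix measure $\RR(t)$ and a nonnegative measure $\pp(t)$, both weakly* measurable and bounded in $t$;
\item a vector field $\beta$ with $|\beta|\le1$.
\end{itemize}
They are required to satisfy, in distributions,
\begin{equation}\label{mvs}
\begin{aligned}
\partial_th+\diverg(hu)&=0,\\
\partial_t(hu)+\diverg(hu\otimes u+\RR)+\nabla(p(h)+\pp)&=h(G-d\beta).
\end{aligned}
\end{equation}
Let $E_0$ be the energy of the data, and set
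\begin{gather*}
\mathfrak D(t)=\int_{\T^n}\tfrac12\tr\RR(t)+\tfrac1{\gamma-1}\pp(t),\qquad
E(t)=\int_{\T^n}\tfrac12h|u|^2+P(h)\,dx+\mathfrak D(t),\\
\bar E(t)=E_0+\int_0^t\!\!\int_{\T^n}hu\cdot G-d\,h|u|\,dxds .
\end{gather*}
The solution is \textbf{admissible} if $E\le\bar E$ almost everywhere. It is a \textbf{weak solution} if $\RR=0$, $\pp=0$ and $\beta\in B(u)$. It \textbf{coincides} with $(H,U)$ if $h=H$, $hu=HU$, $\RR=0$ and $\pp=0$.

In the notation of~\cite{GSW}, take $h=\bar h$ and $hu=\overline{hu}$, and let $\RR=\overline{hu\otimes u}-hu\otimes u$ and $\pp=\overline{h^\gamma}-h^\gamma$. By Jensen's inequality, every admissible solution of~\cite{GSW} then gives one in the above sense. If it coincides with $(H,U)$, the equality case of Jensen's inequality shows that the Young measure is $\delta_{(H,\sqrt HU)}$ and has no concentration part. Conversely, for $d=0$, each solution of \eqref{mvs} comes from a generalised Young measure: take a Dirac mass, and represent $\RR$ and $\pp$ by concentrations.

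\subsection{A comparison lemma}
Let $(H,U)$ be a bounded weak solution, with force $F=G-d\beta_0\in L^1_tL^\infty_x$, $\beta_0\in B(U)$. Let $V$ and $\Psi$ be a bounded vector field and a bounded function of $(t,x)$. For a \emph{constant} state $(h,u)\in[0,\infty)\times\R^n$ define
\[
f=\tfrac12|u|^2-u\cdot V-\Psi,\qquad e=hf+P(h)+p(H),
\]
and the distributions
\begin{align*}
\D f&=(\partial_t+u\cdot\nabla_x+F\cdot\nabla_u)f\\
&=-\partial_t\Psi-u\cdot(\partial_tV+\nabla\Psi)-\nabla V:u^{\otimes2}+F\cdot(u-V),\\
\mathcal Lf&=h\,\D f-p(h)\diverg V+\partial_tp(H)+\diverg(p(H)U).
\end{align*}
The classical relative energy corresponds to $V=U$ and $\Psi=\Psi_0:=W-\frac12|U|^2$, that is, to
\[
f_0=\tfrac12|u-U|^2-W,\qquad e=\tfrac12h|u-U|^2+P(h|H).
\]

\begin{lemma}\label{comparison}
Assume $d=0$ or $V=U$. Suppose that for some nonnegative $\ell\in L^1(0,T)$ and all constant states,
\[
e\ge0,\qquad \nabla^sV\ge-\ell\,\Id,\qquad \mathcal Lf\le\ell e .
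\]
For an admissible measure-valued solution $(h,u,\RR,\pp)$, set
\begin{equation}\label{Erel}
\E=\bar E+\int_{\T^n}p(H)-hu\cdot V-h\Psi\,dx=\int_{\T^n}e(t,x,h,u)\,dx+\mathfrak D+(\bar E-E).
\end{equation}
Then $\E(t)\le\E(s)\exp(C\int_s^t\ell)$ for almost all $s<t$, with $C=C(n,\gamma)$.
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_\eps$ be a standard mollification in $(t,x)$. The inequality $[\mathcal Lf]_\eps\le[\ell e]_\eps$ holds at every point and for every state. We may therefore insert the state $(h,u)(t,x)$ after mollifying. Testing \eqref{mvs} with $[\Psi]_\eps$ and $[V]_\eps$, we obtain
\begin{align*}
\frac d{dt}\int[p(H)]_\eps-hu\cdot[V]_\eps-h[\Psi]_\eps\,dx
\le{}&\int[\ell e]_\eps-h[F\cdot(u-V)]_\eps\,dx\\
&-\int h(G-d\beta)\cdot[V]_\eps\,dx+C[\ell]_\eps\mathfrak D .
\end{align*}
The mollified coefficients on the right converge in $L^1_tL^q_x$ for all $q<\infty$, locally in time. The coefficient of $\frac12h|u|^2+P(h)$ is $[\ell]_\eps$ and depends only on $t$. So we can let $\eps\to0$. Adding $\bar E'$ gives
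\[
\E'\le C\ell\,\E+d\int h\big(\beta_0\cdot(u-V)+\beta\cdot V-|u|\big)\,dx .
\]
If $V=U$, then $\beta_0\cdot V=|V|$ and the last integrand is nonpositive. Gronwall's lemma concludes the proof.
\end{proof}

\section{Weak-Strong Uniqueness Away From Vacuum}

\subsection{Regularity of the density and the chain rule}
In this subsection $(H,U)$ is any bounded weak solution, and vacuum is allowed. Put
\begin{gather*}
\mathcal N(r)=\frac1r\int_0^T\!\!\int_{\R^n}\eta_r(z)\|\delta_zU(t)\|_{L^2}^2\,dzdt,\\
Q_r=\int_{\R^n}\eta_r(z)\big(|\delta_zU|^2+\delta_zH\,\delta_zp(H)\big)dz .
\end{gather*}

\begin{lemma}\label{virial}
If $\mathcal N$ is bounded, then $\|Q_r\|_{L^1_{t,x}}=O(r)$ as $r\to0$. If moreover $\mathcal N(r)\to0$, then $\|Q_r\|_{L^1_{t,x}}=o(r)$.
\end{lemma}

\begin{proof}
Define
\[
D(r)=\int_0^T\!\!\int p(H)(H-H_r)\,dxdt=\frac12\int_0^T\!\!\iint\eta_r(z)\,\delta_zH\,\delta_zp(H)\,dzdxdt .
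\]
Then $D(0+)=0$ and $D'(r)=-r\iint p(H)\Delta H_r$. For a function $k$ of $(x,y)$, write $\langle k\rangle=\frac12\int_{\T^n}\int_{\R^n}k\,H(x)H(y)\,dydx$. Let
\[
Z(t)=\int HU\cdot\nabla H_r\,dx=\big\langle\nabla\eta_r(x-y)\cdot(U(x)-U(y))\big\rangle .
\]
The equations, followed by symmetrisation in $x$ and $y$, give
\begin{align*}
Z'={}&\int p(H)\Delta H_r\,dx+\big\langle\nabla^2\eta_r(x-y):(U(x)-U(y))^{\otimes2}\big\rangle\\
&+\big\langle\nabla\eta_r(x-y)\cdot(F(x)-F(y))\big\rangle .
\end{align*}
Translations are continuous in $L^1$. Hence $Z(0)$, $Z(T)$ and the time integral of the last term are $o(1/r)$. It follows that $|D'(r)|\le C\mathcal N(2r)+o(1)$, and we integrate in $r$.
\end{proof}

Set $U^r=(HU)_r/H_r$ and $F^r=(HF)_r/H_r$. Then
\begin{equation}\label{favre}
\begin{gathered}
\partial_tH_r+\diverg(H_rU^r)=0,\\
\partial_tU^r+U^r\cdot\nabla U^r+\nabla P'(H_r)=F^r-\frac{\diverg R_r}{H_r},
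\end{gathered}
\end{equation}
where
\[
R_r=(HU\otimes U)_r-H_rU^r\otimes U^r+\big(p(H)_r-p(H_r)\big)\Id .
\]
Let $\mathcal O\subset(0,T)\times\T^n$ be an open set on which $H$ is locally bounded away from zero. For small $r$ we have, on compact subsets of $\mathcal O$,
\begin{equation}\label{comm}
|R_r|+|U^r-U_r|\le CQ_r,\qquad|\nabla H_r|+|\nabla U^r|\le C/r .
\end{equation}
Indeed, $R_r$ and $U^r-U_r$ are bounded by the averaged quadratic increments of $(H,U)$ around the point. Moreover $|\delta_zH|^2\le C\,\delta_zH\,\delta_zp(H)$ when one of the two values of $H$ is bounded below.

\begin{lemma}\label{chain}
Suppose $\mathcal N(r)\to0$. Then for every constant state, in distributions on $\mathcal O$,
\begin{gather*}
\mathcal Lf_0=-\lim_{r\to0}\nabla U_r:\Sigma_r,\\
\text{where}\quad\Sigma_r=h(u-U^r)^{\otimes2}+(\gamma-1)P(h|H_r)\Id\ge0 .
\end{gather*}
\end{lemma}

\begin{proof}
Form the expression $\mathcal Lf_0$ with $(H_r,U^r,F^r)$ in place of $(H,U,F)$. It converges to $\mathcal Lf_0$ by dominated convergence. By \eqref{favre} it equals
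\[
-\nabla U_r:\Sigma_r-\nabla(U^r-U_r):\Sigma_r+\frac h{H_r}(u-U^r)\cdot\diverg R_r .
\]
The last two terms are sums of products $b(H_r,U^r)\,\partial_jq_r$ with $b$ smooth and $|q_r|\le CQ_r$. Test them and integrate by parts. By \eqref{comm} and Lemma~\ref{virial}, the result is $O(r^{-1}\|Q_r\|_{L^1})=o(1)$.
\end{proof}

\subsection{Absence of jumps}

\begin{lemma}\label{nojump}
Under the assumptions of Theorem~\ref{B}, $\mathcal N(r)\to0$.
\end{lemma}

\begin{proof}
For almost every $t$, the map $x\mapsto U(t,x)+\ell(t)x$ is monotone. A monotone map is locally $BV$, and its variation on a ball $B_s$ is at most $Cs^{n-1}$ times its oscillation there~\cite[Section 5]{AA}. So $\mu=|DU(t)|$ satisfies
\begin{equation}\label{BV}
\mu(B_s)\le Cs^{n-1}(1+\ell(t)s).
\end{equation}
In particular $U\in L^1_tBV_x$ and $\mathcal N$ is bounded. Lemma~\ref{virial} and \eqref{comm}, which now holds everywhere, give $\|R_r\|_{L^1_{t,x}}\le Cr$.

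Let $\Pi_r=R_r:\nabla U^r$. By \eqref{favre},
\[
\frac d{dt}\int\tfrac12H_r|U^r|^2+P(H_r)\,dx=\int\Pi_r+H_rU^r\cdot F^r\,dx .
\]
The energy inequality for $(H,U)$ holds at time $T$ by lower semicontinuity. Therefore
\begin{equation}\label{flux}
\lim_{r\to0}\int_0^T\!\!\int\Pi_r\,dxdt\le0 .
\end{equation}
We show that a jump of $U$ would make this limit positive.

Fix $t$. Split $\mu=\mu^j+\mu^d$, where $\mu^j$ is carried by the jump set. At $\mu^d$-almost every point $U(t)$ is approximately continuous~\cite[Chapter 3]{AFP}. Let
\[
o_r(x)=\int\eta_{2r}(x-y)|U(y)-U_{2r}(x)|\,dy .
\]
Differentiating the quotient $U^r$ gives $|\nabla U^r|\le Co_r/r$. The Gaussian Poincar\'e inequality in $L^1$ gives $o_r\le Cr\mu_{2r}$. Thus $|\Pi_r|\le C|R_r|o_r/r\le C\mu_{2r}$. Write $\Pi_r=(\Pi_r/\mu_{2r})(\mu^j_{2r}+\mu^d_{2r})$, with $0/0=0$. For any $\eps>0$ we get
\begin{equation}\label{split}
\begin{aligned}
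\int\Pi_r\,dx\ge{}&\iint\eta_2(z)\frac{\Pi_r}{\mu_{2r}}(y+rz)\,dz\,d\mu^j(y)-\frac{C\eps}r\int|R_r|\,dx\\
&-C\iint\eta_2(z)\mathbf 1_{\{o_r(y+rz)>\eps\}}\,dz\,d\mu^d(y).
\end{aligned}
\end{equation}
The last term tends to zero by approximate continuity.

Let $y$ be a jump point, with normal $\mathbf n$ and jump $[U]$. By \eqref{osl}, the symmetric part of $[U]\otimes\mathbf n$ is positive semidefinite at $\mu^j$-almost every such point. Hence $[U]=|[U]|\mathbf n$. The rescaled field $U(y+r\,\cdot)$ converges in $L^1_{loc}$ to the step function with values $U^\pm$ on $\{\pm\xi\cdot\mathbf n>0\}$. Replacing it by this step function changes $r\Pi_r(y+rz)$ by $o(1)$, uniformly in the density.

For the step function we compute explicitly. Let $\theta(z)$ be the mass of $\{\xi\cdot\mathbf n>0\}$ under the probability measure proportional to $H(y+r\xi)\eta_1(z-\xi)\,d\xi$. The averaged velocity is $U^-+\theta[U]$, so
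\[
r\Pi_r(y+rz)=\big(H_r\theta(1-\theta)|[U]|^2+p(H)_r-p(H_r)\big)\,|[U]|\,\partial_{\mathbf n}\theta+o(1).
\]
Here $p(H)_r\ge p(H_r)$. Since $\eta_1$ is Gaussian, $\partial_{\mathbf n}\theta$ is the covariance of $\mathbf 1_{\{\xi\cdot\mathbf n>0\}}$ and $\xi\cdot\mathbf n$ under the same probability measure. As $c\le H\le C$, both this covariance and $\theta(1-\theta)$ are bounded below by a positive function of $z$. By \eqref{BV}, $r\mu_{2r}\le C(1+\ell(t))$ for $r\le1$. We conclude that
\[
\liminf_{r\to0}\frac{\Pi_r}{\mu_{2r}}(y+rz)>0\quad\text{for every }z .
\]

Now integrate \eqref{split} in time. The ratio $\Pi_r/\mu_{2r}$ is bounded, so Fatou's lemma applies. Letting $r\to0$ and then $\eps\to0$, we find from \eqref{flux} that $\mu^j=0$ for almost every $t$.

For such $t$ and fixed $z$, almost every section of $U(t)$ parallel to $z$ is a continuous $BV$ function~\cite[Theorem 3.108]{AFP}. Hence $r^{-1}\|\delta_{rz}U(t)\|_{L^2}^2\to0$. This quantity is at most $C|z|(1+\ell(t))$, and dominated convergence gives $\mathcal N(r)\to0$.
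\end{proof}

\subsection{Weak-strong uniqueness}
\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{osl}, $-\nabla U_r:\Sigma_r\le\ell\tr\Sigma_r$. Lemmas~\ref{chain} and~\ref{nojump} therefore give $\mathcal Lf_0\le C\ell e$, and Lemma~\ref{comparison} applies with $f=f_0$.

As $s\to0$, the pair $(H,HU)(s)$ converges weakly to the data, and its energy is at most $E_0+o(1)$. By strict convexity and boundedness, $(H,U)(s)\to(h_0,u_0)$ in every $L^q$ with $q<\infty$. The first expression in \eqref{Erel} then shows $\E(s)\to0$. So $\E=0$ almost everywhere, which is the assertion.
\end{proof}

\section{Weak-Strong Uniqueness With Vacuum}

We now assume the hypotheses of Theorem~\ref{A}, so that $F=G$. It suffices to prove the assertion on a short interval, together with the energy equality at its end. We can then restart. The scaling
\[
(H,U,G)\mapsto(\tau^{2/(\gamma-1)}H,\tau U,\tau^2G)(\tau t,x)
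\]
allows us to assume that $T=1$ and
\[
\int_0^1L\,dt\le\eps_0,\qquad L(t):=\|\nabla U(t)\|_\infty+\|\nabla G(t)\|_\infty+\|\nabla G\|_{L^1_tL^\infty_x}.
\]
Here $\eps_0=\eps_0(n,\gamma)$ is small. In Subsections~\ref{gas} and~\ref{bdry}, constants $C$ depend only on $n$ and $\gamma$, while $C_*$ may depend on the solution.

For an interval $I\subset[0,1]$ put $\lambda_I=\int_IL$. Let $\zeta_I$ be the rescaling to $I$, with integral one, of a fixed nonnegative function in $C_c^\infty(0,1)$. Let $\Phi_t$ be the flow of $U$. For $s,t\in I$ we have $D(\Phi_t\circ\Phi_s^{-1})=\Id+O(\lambda_I)$. We call $y$ the \textbf{label} of the point $\Phi_ty$, and define
\begin{gather*}
v(t,y)=U(t,\Phi_ty)-\int_0^tG(s,\Phi_sy)\,ds,\\
\alpha_I(y)=-\int\zeta_I'(s)v(s,y)\,ds,\qquad A(y)=|\alpha_{[0,1]}(y)| .
\end{gather*}
Thus $\alpha_I$ is the mean acceleration over $I$, with the external force removed. Clearly
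\begin{equation}\label{lip}
|D_yv|\le CL(t),\qquad|D_y\alpha_I|\le C\lambda_I/|I|^2 .
\end{equation}
In particular $A$ is bounded and $1$-Lipschitz.

\subsection{The equations in the gas}\label{gas}
Bounded solutions of the continuity equation with a Lipschitz field are unique. Hence $H(t,\Phi_ty)\det D\Phi_t(y)=h_0(y)$. It follows that, for $s,t\in I$,
\begin{equation}\label{transport}
\begin{gathered}
W(t,\Phi_ty)=(1+O(\lambda_I))\,W(s,\Phi_sy),\\
\partial_tp(H)+\diverg(p(H)U)=-(\gamma-1)p(H)\diverg U .
\end{gathered}
\end{equation}

\begin{lemma}\label{interior}
The density $H$ is continuous on $[0,1]\times\R^n$. The time slices of $\Omega=\{H>0\}$ satisfy $\Omega_t=\Phi_t(\Omega_0)$. On $\Omega$ the velocity $U$ is continuous, and
\begin{gather}
\D f_0=-\nabla U:(u-U)^{\otimes2}+(\gamma-1)W\diverg U,\label{Df0}\\
\partial_tU+U\cdot\nabla U+\nabla W=G .\label{vel}
\end{gather}
\end{lemma}

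\begin{proof}
Fix $t\in I$. Test the momentum equation with $\zeta_I(s)\varphi(\Phi_t\Phi_s^{-1}x)$, and change variables to the positions at time $t$. This gives
\[
\nabla p(H(t))=\diverg K_1+K_2,\qquad\|K_1\|_\infty\le C_*\lambda_I,\qquad\|K_2\|_\infty\le C_*/|I| .
\]
For fixed $q\in(2n,\infty)$, the Calder\'on--Zygmund inequality yields
\[
\|\delta_zp(H(t))\|_{L^q}\le C_*(\lambda_I+|z|/|I|).
\]
For almost every $t$, the ratio $\lambda_I/|I|$ is bounded over all $I\ni t$. Choosing $|I|=|z|^{1/2}$, we find $p(H(t))\in B^{1/2}_{q,\infty}\subset C^0$ for these $t$. By \eqref{transport}, $H$ has a jointly continuous representative, and $\Omega_t=\Phi_t(\Omega_0)$.

Since $\|\delta_zU(t)\|_{L^2}^2\le C_*\min\{L(t)|z|,L(t)^2|z|^2\}$, dominated convergence gives $\mathcal N(r)\to0$. Lemma~\ref{chain} therefore applies in $\Omega$. Together with \eqref{transport} it gives \eqref{Df0}. The part of \eqref{Df0} that is linear in $u$ is \eqref{vel}.

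Finally, by \eqref{Df0}, for each constant $u$ the derivative $(\partial_t+u\cdot\nabla)(\Psi_0+u\cdot U)$ is bounded in $\Omega$ by an integrable function of $t$. The function $\Psi_0+u\cdot U$ is continuous in $x$ for almost every $t$. It therefore has a jointly continuous representative on $\Omega$, including at $t=0$ and $t=1$. Taking $u=0$ and the coordinate vectors proves the continuity of $U$.
\end{proof}

Mollify \eqref{Df0} in $x$ and use the continuity of $U$ and $W$. Along every curve in $\Omega$ with $\ddot x=G(s,x)$ we obtain
\begin{equation}\label{fall}
\Big|\frac d{ds}\Big(\tfrac12|\dot x-U|^2-W\Big)\Big|\le CL(s)\big(|\dot x-U|^2+W\big).
\end{equation}
This lets us control the velocity in time without knowing anything about the shape of $\Omega$.

\begin{lemma}\label{osc}
Let $y\in\Omega_0$, $r>0$ and $\Lambda\ge r^2+\sup_{B(y,r)}W(0,\cdot)$. Then for every interval $I$,
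\[
\osc_Iv(\cdot,y)\le C\big(\sqrt\Lambda+|I|\Lambda/r\big).
\]
\end{lemma}

\begin{proof}
By subdividing or enlarging $I$, we may assume $|I|=\theta r/\sqrt\Lambda$ for a small constant $\theta$. Choose $t_0\in I$ such that $U(t_0)$ has Lipschitz constant at most $1/|I|$. Given $t\in I$, we construct in stages a path $x(s)$ running from time $t$ to time $t_0$, with $x(t)=\Phi_ty$.

At the start of stage $k$, set $\dot x=U$, and let $w_k>0$ be the current value of $W$. Solve $\ddot x=G(s,x)$ until $W$ reaches $2w_k$, and then begin the next stage. During stage $k$ put $q=\frac12|\dot x-U|^2$. By \eqref{fall},
\[
|q-W+w_k|\le C\eps_0(\sup q+w_k).
\]
As $W\le2w_k$, this gives first $q\le2w_k$ and then $W\ge w_k/2$. So the path cannot leave $\Omega$.

While the label of $x(s)$ stays in $B(y,r)$, we have $w_k\le2\Lambda$. The label then moves with speed at most $C|\dot x-U|\le C\sqrt\Lambda$. For small $\theta$ it therefore never leaves $B(y,r)$. Since $w_{k+1}=2w_k$, there are finitely many stages, and the jumps of $\dot x$ add up to at most $C\sum\sqrt{w_k}\le C\sqrt\Lambda$. Consequently
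\[
\Big|U(t_0,x(t_0))-U(t,\Phi_ty)-\int_t^{t_0}G(s,x(s))\,ds\Big|\le C\sqrt\Lambda .
\]
Replacing $x(s)$ by $\Phi_sy$ costs at most $Cr(1/|I|+\eps_0)\le C\sqrt\Lambda$. Hence $|v(t,y)-v(t_0,y)|\le C\sqrt\Lambda$.
\end{proof}

For $t\in I$, define the averaged enthalpy $W_{I,t}$ by
\[
W_{I,t}(\Phi_ty)=\int\zeta_I(s)W(s,\Phi_sy)\,ds .
\]
It is continuous and equals $(1+O(\lambda_I))W(t,\cdot)$. We claim that, in distributions on $\Omega_0$,
\begin{equation}\label{weber}
\nabla_y\big(W_{I,t}\circ\Phi_t\big)=\int\partial_s\big(\zeta_ID\Phi_s^\top\big)\,v(s,y)\,ds .
\end{equation}
This is Weber's form of \eqref{vel}. To prove it, mollify \eqref{vel} in $x$ with a compactly supported kernel. The commutator with $U\cdot\nabla$ is bounded by $CL(s)$ times the local oscillation of $U$. It therefore tends to zero in $L^1_tL^\infty_x$, locally in $\Omega$. Compose with $\Phi_s$, multiply by $\zeta_ID\Phi_s^\top$, integrate by parts in $s$, and pass to the limit.

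In \eqref{weber} we may subtract from $v$ any function of $y$. We also have $D\Phi_s=D\Phi_t+O(\lambda_I)$ and $|\partial_sD\Phi_s|\le CL$. So the right side equals
\[
-D\Phi_t^\top\alpha_I+O\big(\lambda_I|I|^{-1}\osc_Iv\big).
\]
Thus $W_{I,t}$ is locally Lipschitz in $\Omega_t$. For almost every $y\in\Omega_0$, and all $r,\Lambda$ as in Lemma~\ref{osc},
\begin{equation}\label{grad}
|\nabla W_{I,t}(\Phi_ty)+\alpha_I(y)|\le C\lambda_I\Big(\frac\Lambda r+\frac r{|I|^2}\Big).
\end{equation}

\subsection{The vacuum boundary}\label{bdry}
The next lemma says that each boundary particle has a well-defined acceleration. Near that particle, the enthalpy is almost affine, with the opposite gradient.

\begin{lemma}\label{boundary}
Let $b\in\partial\Omega_0$, $X(t)=\Phi_tb$ and $A=A(b)$. There is an absolutely continuous function $a_b$ with $\ddot X=G(t,X)+a_b$ such that, for all $r>0$ and $t\in I$:
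\begin{enumerate}
\item[(i)] $W(0,\cdot)\le Cr(A+r)$ on $B(b,r)$.
\item[(ii)] $|a_b(t)-\alpha_I(b)|\le C\lambda_IA$, and $|\dot a_b|\le CLA$.
\item[(iii)] If $y\in\overline{\Omega_0}$ and $|y-b|\le r$, then
\[
|W(t,\Phi_ty)+a_b(t)\cdot(\Phi_ty-X(t))|\le C\lambda_Ir\,(A+r/|I|^2).
\]
\item[(iv)] If $|z-b|=\dist(z,\Omega_0)=r$ and $|y-z|\le r/4$, then
\[
a_b(t)\cdot(\Phi_ty-X(t))+3r^2\ge\tfrac12r(A+r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(r)=\sup_{B(b,r)}W(0,\cdot)$. Apply \eqref{grad} on $\Omega_0\cap B(b,r)$ with $I=[0,1]$, $t=0$ and $\Lambda=r^2+M(2r)$. Since $W_{I,0}$ is continuous and vanishes off $\Omega_0$, we obtain
\[
M(r)\le Cr(A+r)+C\eps_0M(2r).
\]
The function $M$ is bounded, and we may assume $C\eps_0\le1/8$. Iteration gives (i).

By (i), \eqref{lip} and \eqref{grad}, we now have
\begin{equation}\label{slope}
|\nabla W_{I,t}+\alpha_I(b)|\le\kappa:=C\lambda_I(A+r/|I|^2)\quad\text{a.e. on }\Omega_t\cap B(X(t),12r).
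\end{equation}
We claim that, for $x\in\overline{\Omega_t}$ with $|x-X(t)|\le2r$,
\begin{equation}\label{affine}
|W(t,x)+\alpha_I(b)\cdot(x-X(t))|\le Cr\lambda_I(A+r/|I|^2).
\end{equation}
By (i) it suffices to prove this with $W_{I,t}$ in place of $W$. Write $\alpha=\alpha_I(b)$. If $|\alpha|\le4\kappa$, both terms on the left are $O(\kappa r)$.

Otherwise put $x^*=X(t)-8r\alpha/|\alpha|$, and take any $x\in\Omega_t\cap B(X(t),3r)$. The direction $\xi$ from $x$ to $x^*$ satisfies $-\alpha\cdot\xi\ge\frac5{11}|\alpha|>\kappa$. So $W_{I,t}$ increases along the segment from $x$ to $x^*$ as long as that segment is in $\Omega_t$. It therefore lies in $\Omega_t$ entirely. By \eqref{slope}, the values of $W_{I,t}(x)+\alpha\cdot x$ at $x$ and at $x^*$ differ by at most $11\kappa r$. Comparing with points of $\Omega_t$ that tend to $X(t)$ proves \eqref{affine}.

Suppose $A\ge r$, and let $\nu=\alpha_{[0,1]}(b)/A$. For $I=[0,1]$ we have $\kappa\le A/20$. The same monotonicity shows that, for every $t$,
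\begin{equation}\label{cone}
X(t)+s\xi\in\Omega_t\quad\text{whenever }0<s<r,\ |\xi|=1,\ -\nu\cdot\xi\ge\tfrac1{10}.
\end{equation}

We turn to (ii). If $A=0$, then (i) and Lemma~\ref{osc} give $\osc_{[0,1]}v(\cdot,y)\le C|y-b|$ for $y\in\Omega_0$. So $v(\cdot,b)$ is constant, and $a_b=0$. If $A>0$, take $t\in I'\subset I$ and subtract \eqref{affine} for $I$ and for $I'$. Evaluate at $x=X(t)+\frac r2\xi$ with $\xi$ as in \eqref{cone}, divide by $r$, and let $r\to0$. These directions $\xi$ fill a cone of fixed aperture, so
\[
|\alpha_I(b)-\alpha_{I'}(b)|\le C\lambda_IA .
\]
Hence $\alpha_I(b)$ has a limit $a_b(t)$ as $I$ shrinks to $t$, and (ii) holds. The $\alpha_I(b)$ are mollifications of $\partial_tv(\cdot,b)$. Thus $\partial_tv(\cdot,b)=a_b$, which is the equation for $X$. Assertion (iii) follows from (ii) and \eqref{affine}.

In (iv), if $A<r$, the first term has modulus at most $2r^2$, which suffices. Let $A\ge r$. The ball $B(z,r)$ does not meet $\Omega_0$. So no direction $\xi$ in \eqref{cone} has $\xi\cdot(z-b)>0$, and this forces $\nu\cdot(z-b)\ge0.9r$. Hence $\nu\cdot(y-b)\ge0.65r$. Since $a_b(t)=A\nu+O(\eps_0A)$ and $\Phi_ty-X(t)=y-b+O(\eps_0r)$, the first term in (iv) is at least $Ar/2$.
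\end{proof}

\subsection{Weak-strong uniqueness}
\begin{proof}[Proof of Theorem~\ref{A}]
If $\Omega_0=\emptyset$ there is nothing to prove. Let $\delta>0$ be small. From now on, constants may depend on the solution but not on $\delta$.

\emph{Step 1: The test function.} Let $\varrho(y)=\max\{\delta,\dist(y,\Omega_0)\}$. Take a periodic Whitney covering of $\R^n$ by balls $B_i=B(z_i,r_i/4)$, $i\ge1$, with $r_i=\varrho(z_i)$ and bounded overlap. Let $(\theta_i)$ be a subordinate periodic partition of unity with $|\nabla\theta_i|\le C/r_i$. Put
\[
\chi_0=\min\{1,(\dist(\cdot,\R^n\setminus\Omega_0)/\delta-1)_+\},\qquad\chi_i=(1-\chi_0)\theta_i ,
\]
and discard those $i$ with $\chi_i\equiv0$. If there is no vacuum, only $\chi_0=1$ remains.

For $i\ge1$, choose periodically a point $b_i\in\partial\Omega_0$ nearest to $z_i$. If $r_i>\delta$, then $|z_i-b_i|=r_i$ and $B_i\cap\Omega_0=\emptyset$. If $r_i=\delta$, then $|z_i-b_i|\le3\delta$. Define
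\begin{gather*}
X_i=\Phi_tb_i,\qquad V_i=\dot X_i,\qquad a_i=a_{b_i},\qquad\Lambda_i=r_i(A(b_i)+r_i),\\
w_i=-a_i(t)\cdot(x-X_i(t))-3r_i^2,\qquad f_i=\tfrac12|u-V_i|^2-w_i .
\end{gather*}
Set also $V_0=U$ and $w_0=W$, which is consistent with the definition of $f_0$. We transport the cut-offs by the flow and keep their names, so that $(\partial_t+U\cdot\nabla)\chi_i=0$. With a large constant $K$, let
\[
f=\sum_{i\ge0}\chi_if_i+K\delta,\qquad g=f+W .
\]
Then $f$ has the form required in Lemma~\ref{comparison}, with $V=\sum\chi_iV_i$ and $e=hg+P(h|H)$. By Lemma~\ref{interior}, $V$ and $\Psi$ are continuous on $[0,1]\times\T^n$.

\emph{Step 2: Compatibility of the pieces.} Consider a point $(t,x)$ with label $y$. Call $i\ge1$ \emph{active} if $y\in\operatorname{supp}\chi_i$, and call $0$ active if $y\in\Omega_0$. Suppose that some $i\ge1$ is active. The numbers $r_j$ for active $j\ge1$ are comparable, and so are the $\Lambda_j$. Write $r=r_i$ and $\Lambda=\Lambda_i$, so that $r^2\le\Lambda\le Cr$. Choose $I\ni t$ with $|I|=r/\sqrt\Lambda$. Then $c\sqrt\delta\le|I|\le1$. Define
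\[
\ell_\delta(t)=1+L(t)+\sup\big\{\lambda_J/|J|:\ t\in J\subset[0,1],\ |J|\ge c\sqrt\delta\big\}.
\]
We claim that for active $j,k$ and almost every $t$,
\begin{align}
|V_j-U|&\le CLr,&|V_j-V_k|&\le C\min\{Lr,\sqrt\Lambda\},\label{compV}\\
W&\le C\Lambda,&|w_j-w_k|&\le C\min\{\Lambda,\ \ell_\delta r\sqrt\Lambda\}.\label{compw}
\end{align}

The bounds by $Lr$ are the Lipschitz condition, since $V_j=U(t,X_j)$ for $j\geq1$. The bound on $W$ is Lemma~\ref{boundary}(i). The labels that define $V_j$ and $V_k$ lie in $\overline{\Omega_0}\cap B(b_i,Cr)$. By Lemmas~\ref{osc} and~\ref{boundary}(i), $v$ oscillates on $I$ by at most $C\sqrt\Lambda$ at each of these labels. By \eqref{lip}, the two means of $v$ over $I$ differ by at most $Cr/|I|=C\sqrt\Lambda$. The force contributes $O(r)$. This proves \eqref{compV}.

For \eqref{compw}, it suffices to compare $w_i$ with each active $w_j$. We show that
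\[
|w_i-w_j|\le C(\lambda_I\Lambda+r^2).
\]
This is enough, because $\lambda_I\Lambda=(\lambda_I/|I|)\,r\sqrt\Lambda$. For $j=0$ the bound is Lemma~\ref{boundary}(iii). For $j\ge1$ write
\[
w_i-w_j=-a_i\cdot(X_j-X_i)-(a_i-a_j)\cdot(x-X_j)+O(r^2).
\]
The first term is controlled by Lemma~\ref{boundary}(iii), applied to the label $b_j$, where $W=0$. For the second, Lemma~\ref{boundary}(ii) and \eqref{lip} give $|a_i-a_j|\le C\lambda_I\Lambda/r$.

Next, for $K$ large, $W-w_j+K\delta\ge c\Lambda$ for every active $j$. If $r_j>\delta$, this is Lemma~\ref{boundary}(iv). If $r_j=\delta$ or $j=0$, it holds because then $\Lambda+|w_j|\le C\delta$. Together with \eqref{compV} this yields
\begin{equation}\label{coercive}
g\ge c\big(|u-V_j|^2+\Lambda\big)\quad\text{for every active }j .
\end{equation}

\emph{Step 3: The differential inequality.} We remain at a point where some $i\ge1$ is active. For active $j\ge1$, the equation for $X_j$ gives
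\[
\D f_j=(u-V_j)\cdot\big(G(t,x)-G(t,X_j)\big)+\dot a_j\cdot(x-X_j).
\]
So $|\D f_j|\le CLg$ by Lemma~\ref{boundary}(ii) and \eqref{coercive}. The same bound holds for $j=0$, if active, by \eqref{Df0}. Since $\sum\nabla\chi_j=0$,
\[
\D f=\sum_j\chi_j\D f_j+\sum_j\big((u-U)\cdot\nabla\chi_j\big)(f_j-f_i).
\]
By Step 2,
\[
|u-U|\le C\sqrt g+CLr,\qquad|f_j-f_i|\le C\min\{\ell_\delta r\sqrt g,\ g\}.
\]
Pair the term $\sqrt g$ with the first entry of the minimum, and the term $Lr$ with the second. As $|\nabla\chi_j|\le C/r$, we get $|\D f|\le C\ell_\delta g$. Also $|\nabla V|\le CL$ by \eqref{compV}. Finally, $P(h)+p(H)=P(h|H)+hW\le Ce$. With \eqref{transport}, we arrive at
\begin{equation}\label{final}
e\ge0,\qquad|\nabla V|\le CL,\qquad\mathcal Lf\le C\ell_\delta e .
\end{equation}
At points where only $0$ is active, $f=f_0+K\delta$, and \eqref{final} follows from \eqref{Df0} and \eqref{transport}. The sum defining $f$ is locally finite, the $\chi_j$ are Lipschitz, and $\chi_0$ is supported in $\Omega$. Hence \eqref{final} holds in distributions on all of $(0,1)\times\T^n$.

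\emph{Step 4: Conclusion.} The function $\E$ is continuous, and $\E(0)=\int h_0\,g(0,x,u_0)\,dx$. On $\Omega_0$ we have $u_0=U(0,\cdot)$, and every active $i\ge1$ has $r_i=\delta$. The bounds $|V_i-U|^2+|w_i-W|\le C\Lambda_i\le C\delta$ extend to $t=0$ by continuity. Thus $\E(0)\le C\delta$, and Lemma~\ref{comparison} gives
\[
\E(t)\le C\delta\exp\Big(C\int_0^1\ell_\delta\Big).
\]

Split $L=L_1+L_2$ with $L_1$ bounded and $\|L_2\|_{L^1}$ small, as in~\cite{BC}. Summing over the dyadic lengths between $c\sqrt\delta$ and $1$, we get
\[
\int_0^1\ell_\delta\le C+\|L_1\|_\infty+C\|L_2\|_{L^1}\log(1/\delta).
\]
Hence $\int\ell_\delta=o(\log(1/\delta))$, and $\E\to0$ uniformly as $\delta\to0$.

Now $e\ge\frac12\chi_0h|u-U|^2+P(h|H)$, and $\chi_0\to1$ on $\Omega$. By \eqref{Erel}, at almost every time we have $h=H$, $hu=HU$, $\mathfrak D=0$ and $E=\bar E$. By continuity, the first two identities hold at $t=1$, and the energy of $(H,U)(1)$ equals $\bar E(1)$. The solution is therefore admissible when restarted at that time. Finitely many such steps cover the original interval.
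\end{proof}

\section{Failure of Uniqueness Under a One-Sided Bound}

We prove Theorem~\ref{C}, so $n=\gamma=2$ and $W=2H$. The mechanism is as follows. A little gas rests inside the empty core of a fast vortex. Throwing it against the rotating wall costs little energy, and the collision releases much more. We arrange infinitely many such vortices so that each one pays for the throw in the next larger one.

We use two known facts. First, smooth compactly supported data $(\sqrt H,U)$ have a $C^1$ solution for a short time, with finite speed of propagation~\cite{MUK}. Second, for any finite-energy data on $\T^2$ there is a global admissible measure-valued solution~\cite[Theorem 2.5]{BFH}.

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Step 1: One vortex.} We use variables $(s,\xi)\in[0,1]\times\R^2$. By the first fact there is a short-time $C^1$ solution $(H^*,U^*)$ that equals $(1,0)$ for $|\xi|\le\frac12$ and vanishes for $|\xi|\ge1$. Let
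\[
\mathcal B_{\mu,N}=(\mu H^*,\sqrt\mu\,U^*)(\sqrt\mu\,s/N,\ \xi/N).
\]
If $\sqrt\mu/N$ is small, this is a solution on $[0,1]$ with velocity gradient at most $\frac12$.

Put $\omega_0=10^4$. Choose $\omega\in C_c^\infty(0,\infty)$ with $\omega=\omega_0$ on $[1,2]$ and $|\varrho\,\omega'(\varrho)|\le1$. Fix $r_0<\frac12$ such that $\omega=0$ on $[0,r_0]$. The pair
\[
\tilde U=\omega(|\xi|)\xi^\perp,\qquad\tilde H=\frac12\int_1^{\max\{1,|\xi|\}}\omega(\varrho)^2\varrho\,d\varrho
\]
is a stationary solution with $|\nabla^s\tilde U|\le\frac12$. It equals a constant state $(H_\infty,0)$ for large $|\xi|$.

For a large fixed $N$, replace this constant state by $\mathcal B_{H_\infty,N}$. In the disc $|\xi|\le r_0$, insert $\mathcal B_{\mu,r_0}$ with $\mu$ small. We obtain a Lipschitz solution, still denoted $(\tilde H,\tilde U)$. It is supported in $|\xi|\le N$, satisfies $|\nabla^s\tilde U|\le\frac12$, and equals $(\mu,0)$ for $|\xi|\le r_0/2$. Its Lipschitz norm is bounded uniformly in $\mu$.

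\emph{Step 2: The solution $(H,U)$.} For $k\ge k_0$ let $\tau_k=2^{-k}$. Use Step 1 with $\mu=\mu_k=\mu_0\tau_k^4$, where $\mu_0$ is small. Set
\begin{equation}\label{proj}
\begin{gathered}
s=\frac t{\tau_k+t},\qquad\xi=\frac x{\tau_k(\tau_k+t)}-10Ne_1,\\
H_k=\frac{\tau_k^4}{(\tau_k+t)^2}\tilde H(s,\xi),\qquad U_k=\frac x{\tau_k+t}+\frac{\tau_k^2}{\tau_k+t}\tilde U(s,\xi).
\end{gathered}
\end{equation}
This is the projective symmetry of the system; see~\cite{S}. It multiplies masses by $\tau_k^6$, and it multiplies both particle accelerations and density gradients by $\tau_k^3/(\tau_k+t)^3$. It therefore maps solutions to solutions, and pressureless flows to pressureless flows.

Let $\psi$ be a bounded nondecreasing continuous function with $\psi(0)=0$ and $\psi(\varrho)=\varrho/\tau_k$ on each interval $[9N\tau_k^2,11N\tau_k^2]$. We take it linear between these intervals and constant beyond the last one. Put $U^0(y)=\psi(|y|)y/|y|$, which is the gradient of a convex function. Define $U^b$ by
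\[
U^b\big(t,y+tU^0(y)\big)=U^0(y).
\]
Then $\nabla U^b$ is symmetric and $0\le\nabla U^b\le\Id/t$. The discs $\{|\xi|\le N\}$ in \eqref{proj} are disjoint for different $k$, and on the $k$-th disc $U^b=x/(\tau_k+t)$.

Let $(H,U)$ equal $(H_k,U_k)$ on the $k$-th disc and $(0,U^b)$ elsewhere. Then $H$ is Lipschitz and $|\nabla U|\le C/t$. Also $\nabla^sU\ge0$, because on the $k$-th disc
\[
\nabla^sU\ge\Big(\frac1{\tau_k+t}-\frac{\tau_k}{2(\tau_k+t)^2}\Big)\Id .
\]
For large $k_0$, the gas stays in $B(0,\frac18)$ for $t\le1$. Multiply $U$ by a smooth cut-off that equals one there and is supported in $B(0,\frac14)$. This gives a bounded weak solution on $\T^2$ with the stated bounds. It conserves energy, since each $(H_k,U_k)$ does.

\emph{Step 3: The collision.} We return to the variables of Step 1. Let $a=r_0/4$ and $\mathcal A=\{a\le|y|\le a(1+\eps)\}$, with $\eps\le\frac1{10}$ to be fixed. Define $b>0$ by $a\sqrt{1+b^2/36}=1$. For $\sigma=s-\frac12\in[0,\frac16]$, remove the resting gas of density $\mu$ from $\mathcal A$. Replace it by two pressureless beams
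\[
\xi=y\pm b\sigma y^\perp,\qquad y\in\mathcal A,
\]
each carrying half of its mass $m=\mu|\mathcal A|$. Their velocities $u_\pm=\pm by^\perp$ have modulus at most $12$. Both occupy the same annulus, with total density $\rho=\mu/(1+b^2\sigma^2)$ on it; we set $\rho=0$ elsewhere. At $\sigma=\frac16$ this annulus is $\{1\le|\xi|\le1+\eps\}$.

Let $\tilde h=\tilde H\mathbf 1_{\mathcal A^c}+\rho$ and $\tilde h\tilde u=\tilde H\tilde U+\frac\rho2(u_++u_-)$. At $\sigma=0$ these equal $\tilde H$ and $\tilde H\tilde U$. The gas, the removed resting gas (taken without pressure) and the two beams each satisfy their own conservation laws. So \eqref{mvs} holds with $\pp=0$ and the stress
\begin{equation}\label{stress}
\tilde\RR=\frac{\tilde H\mathbf 1_{\mathcal A^c}\,\rho}{2\tilde h}\sum_\pm(u_\pm-\tilde U)^{\otimes2}+\frac{\rho^2}{4\tilde h}(u_+-u_-)^{\otimes2}+(\tilde H^2-\tilde h^2)\Id .
\end{equation}
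This stress is not yet positive semidefinite. We claim that for small $\eps$ and $\mu$,
\begin{equation}\label{lower}
\tilde\RR\ge-C\mu^2\Id .
\end{equation}
For $|\xi|<1$ this is clear, since $\tilde h\le C\mu$ there.

Where $|\xi|\ge1$ and $\rho>0$, we have $b\sigma\ge1$. In the polar frame, $u_\pm=u_re_r\pm u_\theta e_\theta$ with $u_r\ge u_\theta\ge ba^2/2$, and $\tilde U=\omega_0\xi^\perp$ is tangential. The vectors $u_\pm-\tilde U$ are bounded and have determinant of modulus $2u_ru_\theta$. Hence
\[
\sum_\pm(u_\pm-\tilde U)^{\otimes2}\ge c_1\Id,
\]
with $c_1>0$ independent of $\eps$ and $\mu$. In this region $\tilde H\le\omega_0^2\eps$. Fix $\eps$, and then take $\mu$, so small that $\tilde h\le c_1/4$. The first term of \eqref{stress} is then at least $2\tilde H\rho\,\Id$, while the last equals $-(2\tilde H\rho+\rho^2)\Id$. This proves \eqref{lower}.

At $\sigma=\frac16$ we have $\tilde\RR\ge0$ outside the beams, and $|u_\pm-\tilde U|\ge\omega_0-12$ inside them. Moreover $\tilde H/\tilde h\to1$ almost everywhere in the beams as $\mu\to0$. So, for small $\mu$,
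\begin{equation}\label{gain}
\frac12\int\tr\tilde\RR\,d\xi\ge m\Big(\tfrac12(\omega_0-12)^2-2\omega_0^2\eps-o(1)\Big)\ge\tfrac14\omega_0^2m .
\end{equation}

\emph{Step 4: Energy balance for the $k$-th vortex.} Transfer Step 3 to the $k$-th disc by \eqref{proj}, and leave the other discs unchanged. The perturbation takes place for $\tau_k\le t\le2\tau_k$. The stress is multiplied by $\tau_k^8/(\tau_k+t)^4\le\tau_k^4$. Put
\[
e_k=\tau_k^8\mu_k|\mathcal A|=\mu_0|\mathcal A|\tau_k^{12}.
\]

For $n=\gamma=2$, the energy is half the integral of the trace of the total momentum flux. It thus exceeds $E_0$ by the kinetic energy of the beams minus that of the removed gas. This difference is constant in time. At $t=\tau_k$ the beams have velocity $\pm\frac12\tau_kby^\perp$ relative to the removed gas, so the difference is at most $18e_k$.

By \eqref{lower}, adding the constant $C\tau_k^4\mu_k^2\Id$ on all of $\T^2$ makes the stress positive semidefinite. This does not affect the equations. It costs the energy $C\mu_0^2\tau_k^{12}$, which is at most $e_k$ if $\mu_0$ is small.

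At $t=2\tau_k$, by \eqref{gain}, the energy of the pair $(h,hu)$ alone is at most
\[
E_0+18e_k-\tfrac1{36}\omega_0^2e_k\le E_0-2\cdot10^6e_k .
\]
Continue from this pair by an admissible measure-valued solution, and use $(H,U)$ for $t\le\tau_k$. We obtain a measure-valued solution with the data of $(H,U)$. Its energy $E^k$ satisfies
\[
E^k-E_0\le\begin{cases}0,&t<\tau_k,\\19e_k,&\tau_k<t<2\tau_k,\\-2\cdot10^6e_k,&t>2\tau_k.\end{cases}
\]

\emph{Step 5: Superposition.} Average these solutions with the weights $\theta_k=2^{k_0-k-1}$, which sum to one. That is, average the densities, the momenta, the tensors $hu\otimes u+\RR$ and the pressures $p(h)+\pp$. By convexity the result is a measure-valued solution, and its energy is $E=\sum\theta_kE^k$.

Let $\tau_k<t<2\tau_k$. The perturbations with index below $k$ have not yet begun, and those with index above $k$ are finished. Since $\theta_{k+1}e_{k+1}=2^{-13}\theta_ke_k$,
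\[
E(t)-E_0\le\theta_ke_k\big(19-2\cdot10^6\cdot2^{-13}\big)<0 .
\]
For $t>2\tau_{k_0}$ all perturbations are finished, and again $E(t)<E_0$. The solution is therefore admissible. As $(H,U)$ has energy $E_0$ at all times, $(h,hu)(t)\ne(H,HU)(t)$ for almost every $t$.
\end{proof}

\end{document}
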